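\documentclass[10pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rec}{rec}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{tio}{Theorem}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\sc Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\title{Removing the exceptional primes of Hilbert modular forms\\ with a supercuspidal component at $2$}
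\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Dieulefait and Zenteno on the existence of families of Hilbert modular newforms without exceptional primes. A supercuspidal component above $2$ places $A_4$ in the projective image modulo every odd prime $\ell$, and this makes it unnecessary to study the representations at the primes above $\ell$.

2020 \textit{Mathematics Subject Classification}. 11F80, 11F41.
\end{abstract}

\section*{Introduction}

Motivated by the inverse Galois problem, Dieulefait and Wiese \cite{DW} showed that there are classical newforms of weight $2$ all of whose residual Galois representations have large image. Dieulefait and Zenteno \cite[Theorems 6.3 and 7.2]{DZ} obtained the following generalization.

\begin{tio}
Let $F$ be a totally real field and $k$ an even weight. There is a sequence $(f_n)$ of Hilbert modular newforms over $F$, of weight $k$, with trivial central character and no complex multiplication, such that
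\begin{enumerate}
\item no $f_n$ has an exceptional prime (see Definition \ref{exc}), and
\item for each rational prime $\ell$ and primes $\Lambda_n \mid \ell$, the orders of the groups $\overline{\rho}^{\proj}_{f_n,\Lambda_n}(G_F)$ are unbounded.
\end{enumerate}
The $f_n$ can be taken to have no nontrivial inner twists if $F$ has odd class number, and not to be base changes from proper subfields if $F/\Q$ is Galois of odd degree.
\end{tio}

The parity of $k$ is left implicit in \cite{DZ}, but it is forced by the triviality of the central character.

The purpose of this paper is to give a simpler proof. We obtain the last two assertions for every $F$, a lower bound in the second condition that is uniform in $\ell$, and a version for odd weights.

The main difficulty is to exclude a dihedral image for all $\ell$ at once, because the quadratic field attached to such an image may ramify at $\ell$. The proofs in \cite{DW} and \cite{DZ}, and that of Hatley \cite{Ha} for $F=\Q$, overcome it by describing the action of inertia at $\ell$ when $\ell$ is large. In \cite{DZ} this is a lemma of Dimitrov \cite{Dim}, which rests on Fontaine--Laffaille theory. We prescribe instead a supercuspidal component of conductor exponent $3$ at a prime above $2$. The projective image modulo any odd $\ell$ then contains $A_4$, so it is not dihedral. Only $\ell=2$ remains, and there only finitely many quadratic fields have to be avoided. The construction of the forms is also more direct. Where \cite{DZ} uses either modularity lifting or Weinstein's count of forms with given inertial types \cite{We}, we extend a matrix coefficient by zero on a definite quaternion algebra. The remaining tools are the local Langlands and Jacquet--Langlands correspondences for $\GL_2$, Carayol's theorem and Dickson's classification. Our forms, unlike those of \cite{DZ}, are wildly ramified, but their levels involve only a fixed finite set of primes.

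Several ingredients come from earlier work. The argument for $\ell=2$ is the good-dihedral argument of Khare and Wintenberger \cite{KW}. The use of two dihedral primes, and of Steinberg primes to control inner twists, follows \cite{DW} and \cite{DZ}. Families with growing wild ramification at a fixed prime were considered by Dieulefait \cite{Di}. Khare, Larsen and Savin \cite{KLS} use a $2$-adic parameter in $\mathrm{SO}_{2m+1}$, whose image for $m=1$ is $A_4$, to help determine a residual image for one given $\ell$. Our construction of forms is the compact case of the method of Poincar\'e series, as found in \cite[Appendice 1]{He} and \cite{KLS}.

The paper is organized as follows. Section \ref{sec:1} states the facts on Galois representations that we need. Section \ref{sec:2} provides two kinds of local components, and Section \ref{sec:3} realizes them in a newform. The theorem is proved in Section \ref{sec:4}.

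\paragraph*{Notation}
Throughout, $F$ is a totally real field, $J_F$ is its set of real places, $\A$ is its ring of adeles and $G_F$ is its absolute Galois group. A prime of $F$ is a finite place. For a prime $v$ we write $Nv$ for its norm, $\OO_v$ for the integers of $F_v$, and $I_v\subset W_v\subset D_v$ for the inertia, Weil and decomposition groups. Uniformizers correspond to geometric Frobenius elements $\Frob_v$, and $\rec$ is the local Langlands correspondence for $\GL_2$. For a finite set $T$ of primes, $X(T)$ is the group of characters $G_F\to\{\pm1\}$ that are unramified at all primes $v\nmid 14$ outside $T$. It is finite by the Hermite--Minkowski theorem.

\section{Galois representations of Hilbert newforms}
\label{sec:1}

A \emph{weight} is a tuple $k=(k_\sigma)_{\sigma\in J_F}$ of integers $\geq 2$ that are all even or all odd. We put $k_0=\max k_\sigma$. A Hilbert modular newform $f$ of weight $k$ corresponds to a unitary cuspidal automorphic representation $\pi=\otimes\pi_v$ of $\GL_2(\A)$ in which $\pi_\sigma$ is the discrete series of weight $k_\sigma$ with central character $\mathrm{sgn}^{k_\sigma}$. By the central character of $f$ we mean that of $\pi$, denoted $\omega$. It can be trivial only if $k$ is even. We write $a_v(f)$ for the Hecke eigenvalues and $E_f\subset\C$ for the number field they generate.

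\begin{theo}[Carayol {\cite[Th\'eor\`eme (A)]{Ca}}]\label{car}
Suppose that $\pi$ is square-integrable at some prime. For each rational prime $\ell$ and each isomorphism $\iota:\C\to\overline{\Q}_\ell$ there is a continuous semisimple representation $\rho_{f,\iota}:G_F\to\GL_2(\overline{\Q}_\ell)$ whose Frobenius semisimple Weil--Deligne representation at every prime $v\nmid\ell$ is
\[
\iota\bigl(\rec(\pi_v)\otimes|\cdot|^{(1-k_0)/2}\bigr).
\]
\end{theo}

We use three cases of this, always with $v\nmid\ell$.
\begin{itemize}
\item[(a)] If $\pi_v$ is unramified, then $\rho_{f,\iota}$ is unramified at $v$, and $\rho_{f,\iota}(\Frob_v)$ has trace $\iota(a_v(f))$ and determinant $\iota(\omega(v))Nv^{k_0-1}$.
\item[(b)] If $\pi_v$ is supercuspidal, then $\rec(\pi_v)$ is an irreducible representation of $W_v$, and $\rho_{f,\iota}|_{W_v}$ is an unramified twist of $\iota\rec(\pi_v)$.
\item[(c)] If $\pi_v$ is the Steinberg representation and $k$ is even, then every lift of $\Frob_v$ to $W_v$ has trace $Nv^{k_0/2-1}(Nv+1)$, a nonzero integer independent of $\iota$.
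\end{itemize}

Every prime $\Lambda\mid\ell$ of $E_f$ is induced by some $\iota$. After conjugation, $\rho_{f,\iota}$ takes values in $\GL_2(\OO)$, where $\OO$ is the ring of integers of a finite extension of $\Q_\ell$. Reducing modulo the maximal ideal $\mathfrak m$ of $\OO$ and dividing by the scalars gives
\[
\overline{\rho}^{\proj}_{f,\Lambda}:G_F\longrightarrow\PGL_2(\overline{\F}_\ell).
\]
For our forms the reduction will turn out to be irreducible, so the choice of lattice is immaterial.

\begin{defi}\label{exc}
The prime $\Lambda$ is \emph{exceptional} unless $\overline{\rho}^{\proj}_{f,\Lambda}(G_F)$ is a non-solvable group of the form $\PSL_2(\F_{\ell^s})$ or $\PGL_2(\F_{\ell^s})$.
\end{defi}

\begin{theo}[Dickson, see {\cite[Theorem 2.47]{DDT}}]\label{dic}
A finite subgroup of $\PGL_2(\overline{\F}_\ell)$ is contained in a Borel subgroup, or is dihedral, or is isomorphic to $A_4$, $S_4$ or $A_5$, or is conjugate to $\PSL_2(\F_{\ell^s})$ or $\PGL_2(\F_{\ell^s})$ for some $s\geq1$.
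\end{theo}

An \emph{inner twist} of $f$ is a pair $(\gamma,\epsilon)$, with $\gamma\in\Aut(\C)$ and $\epsilon:G_F\to\C^\times$ a character of finite order, such that $\gamma(a_v(f))=\epsilon(\Frob_v)a_v(f)$ for almost all $v$. It is \emph{nontrivial} if $\epsilon\neq1$. The form has \emph{complex multiplication} if it has a nontrivial inner twist with $\gamma=1$.

\section{Polyhedral and dihedral representations}
\label{sec:2}

In this section we introduce the local components that will force the images to be large.

\begin{defi}
Let $\pi_v$ be a supercuspidal representation of $\GL_2(F_v)$ and $r=\rec(\pi_v)$. We call $\pi_v$ \emph{polyhedral} if the projective image of $r$ contains $A_4$. For an odd integer $m>1$, we call $\pi_v$ \emph{$m$-dihedral} if the projective image of $r$ is dihedral of order $2m$ and $r(I_v)$ has odd order.
\end{defi}

Let $K/F_v$ be a quadratic extension with quadratic character $\omega_K$ and residue degree $f_K$, and let $\theta$ be a character of $K^\times$. We shall need the standard formulas for the determinant and the conductor exponent of the representation of $W_v$ induced from $\theta$:
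\begin{equation}\label{ind}
\det\Ind\theta=\omega_K\cdot\theta|_{F_v^\times},\qquad a(\Ind\theta)=a(\omega_K)+f_K\,a(\theta).
\end{equation}

The first lemma is well known; compare \cite[\S3.2]{BH}.

\begin{lemm}\label{pol}
If $v\mid 2$, then $\GL_2(F_v)$ has a polyhedral representation with trivial central character.
\end{lemm}
\begin{proof}
Over every non-archimedean local field, $\GL_2$ has supercuspidal representations with trivial central character and conductor exponent $3$, the simple supercuspidals \cite[\S2.1]{BH}. Let $r$ be the parameter of one of them, so that $r$ is irreducible, $\det r=1$ and $a(r)=3$. Its projective image is finite and not cyclic. If it were dihedral, we would have $r=\Ind\theta$ for some $K$ and $\theta$. As $a(r)$ is odd, (\ref{ind}) shows that $K/F_v$ is ramified. The ramification is wild since $v\mid2$, so $a(\omega_K)\geq2$ and $a(\theta)\leq1$. Then $\det r=\omega_K\cdot\theta|_{F_v^\times}$ is the product of a wild and a tame character, contradicting $\det r=1$. The projective image is therefore $A_4$, $S_4$ or $A_5$, and each of these contains $A_4$.
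\end{proof}

\begin{lemm}\label{dih}
If $F_v=\Q_q$ with $q$ odd and $n\geq1$, then $\GL_2(F_v)$ has a $q^n$-dihedral representation with trivial central character.
\end{lemm}
\begin{proof}
Let $K/\Q_q$ be the unramified quadratic extension. Choose a character $\theta$ of order $q^n$ of $K^\times/\Q_q^\times\cong\Z/(q+1)\Z\times\Z_q$, let $\eta$ be the unramified quadratic character of $K^\times$, and put $r=\Ind(\eta\theta)$. By (\ref{ind}), $\det r=1$. Since $\theta$ is trivial on norms, its Galois conjugate is $\theta^{-1}$. Thus the Weil group of $K$ acts by $\eta\otimes(\theta\oplus\theta^{-1})$, and the other elements of $W_v$ act by antidiagonal matrices. It follows that $r(I_v)$ has odd order and, as $\theta^2$ has order $q^n$, that $r$ is irreducible with dihedral projective image of order $2q^n$.
\end{proof}

\section{Construction of newforms with given local components}
\label{sec:3}

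We now pass from local representations to newforms. We give up all control at the primes above $7$, which will do no harm.

We use the Jacquet--Langlands correspondence \cite[\S\S14--16]{JL} in the following form. Let $B$ be a quaternion division algebra over $F$, ramified at the set of places $\Sigma$. For $v\in\Sigma$ there is a bijection, preserving central characters, between the irreducible unitary representations of $B_v^\times$, which are finite-dimensional, and the square-integrable representations of $\GL_2(F_v)$. Supercuspidals correspond to representations of dimension $>1$. If an automorphic representation of $B_\A^\times$ is not one-dimensional, then applying these bijections to its components at $\Sigma$ yields a cuspidal automorphic representation of $\GL_2(\A)$.

\begin{prop}\label{glob}
Let $k$ be a weight. Let $\omega$ be the trivial Hecke character if $k$ is even, and the quadratic character of $F(\sqrt{-7})/F$ if $k$ is odd. Let $S$ be a finite set of primes not dividing $7$, with $\#S+[F:\Q]$ even. For $v\in S$ let $\pi_v$ be a square-integrable representation of $\GL_2(F_v)$ with central character $\omega_v$, at least one of them supercuspidal. Then there is a newform of weight $k$ and central character $\omega$ that has component $\pi_v$ at each $v\in S$ and is unramified at all primes $v\nmid7$ outside $S$.
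\end{prop}
\begin{proof}
Let $B$ be the quaternion algebra ramified exactly at $\Sigma=S\cup J_F$. Use a maximal order to identify $B_v$ with $M_2(F_v)$ for $v\notin\Sigma$. For $\sigma\in J_F$ let $\pi_\sigma$ be the discrete series of weight $k_\sigma$ with central character $\mathrm{sgn}^{k_\sigma}=\omega_\sigma$. Put
\[
U_v=\begin{cases}
B_v^\times & \text{if } v\in\Sigma,\\
F_v^\times\cdot(1+7M_2(\OO_v)) & \text{if } v\mid7,\\
F_v^\times\cdot\GL_2(\OO_v) & \text{otherwise.}
\end{cases}
\]
For $v\in\Sigma$ let $\tau_v$ be the representation of $U_v$ corresponding to $\pi_v$. For $v\notin\Sigma$ let $\tau_v$ be the character of $U_v$ that equals $\omega_v$ on the first factor and is trivial on the second. This is well defined, because $\omega^2=1$ and $\omega$ is unramified at the primes not dividing $7$. The group $U=B_\A^\times\cap\prod_vU_v$ is open in $B_\A^\times$ and compact modulo $\A^\times$. The product $\tau=\otimes\tau_v$ is a finite-dimensional representation of $U$ on which $\A^\times$ acts by $\omega$.

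We claim that $B^\times\cap U=F^\times$. The group $(B^\times\cap U)/F^\times$ is a discrete subgroup of the compact group $U/\A^\times$, so it is finite. It embeds in $U_w/F_w^\times$ for $w\mid7$, so it suffices to see that the latter is torsion-free. If a positive power of $g\in1+7M_2(\OO_w)$ is scalar, then $g$ is semisimple and the ratio of its eigenvalues is a root of unity congruent to $1$ modulo $7$. Such a root of unity equals $1$, so $g$ is scalar. This proves the claim.

Fix a nonzero linear form $\lambda$ on the space of $\tau$. By the claim, $\tau$ is trivial on $B^\times\cap U$. Hence each vector $x$ of $\tau$ defines a continuous function on $B^\times\backslash B_\A^\times$ by
\[
\phi_x(bu)=\lambda(\tau(u)x)\quad(b\in B^\times,\ u\in U),\qquad \phi_x=0\ \text{ outside } B^\times U.
\]
The map $x\mapsto\phi_x$ is a nonzero $U$-equivariant map from $\tau$ to $L^2(B^\times\backslash B_\A^\times,\omega)$. Since $B^\times\A^\times\backslash B_\A^\times$ is compact, this space is a Hilbert sum of irreducible automorphic representations, and the projection of $\tau$ to one of them, say $\pi'$, is nonzero. Thus $\pi'_v|_{U_v}$ contains $\tau_v$ for every $v$. This means that $\pi'_v\cong\tau_v$ for $v\in\Sigma$, and that $\pi'_v$ is unramified for the other $v\nmid7$. Some $\tau_v$ has dimension $>1$, so $\pi'$ is not one-dimensional. Its transfer to $\GL_2(\A)$ gives the required newform.
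\end{proof}

\section{Families of newforms without exceptional primes}
\label{sec:4}

We first show that three supercuspidal components are enough to exclude all exceptional primes.

\begin{prop}\label{big}
Let $n\geq1$, let $T$ be a finite set of primes of $F$, and let $\p\mid2$. Let $\q_1,\q_2\notin T$ be primes above distinct rational primes $q_1,q_2>7$, and assume that every character in $X(T)$ is trivial on $D_{\q_1}$. Let $f$ be a newform that is polyhedral at $\p$, is $q_i^n$-dihedral at $\q_i$ for $i=1,2$, and is unramified at all primes $v\nmid14$ outside $T\cup\{\q_1,\q_2\}$. Then no prime $\Lambda$ of $E_f$ is exceptional, and $\overline{\rho}^{\proj}_{f,\Lambda}(G_F)$ always contains an element of order greater than $7^n$.
\end{prop}
\begin{proof}
Let $\Lambda\mid\ell$ and $G=\overline{\rho}^{\proj}_{f,\Lambda}(G_F)$. The kernel of $\PGL_2(\OO)\to\PGL_2(\OO/\mathfrak m)$ is a pro-$\ell$ group. Reduction is therefore injective on any finite subgroup that has no nontrivial normal $\ell$-subgroup. This applies to $A_4$ if $\ell\neq2$, and to the dihedral group of order $2q_i^n$ if $\ell\neq q_i$. From (b) of Section \ref{sec:1} we obtain:
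\begin{itemize}
\item[(A)] if $\ell\neq2$, then $G$ contains $A_4$;
\item[(B)] if $\ell\neq q_i$, then the image of $W_{\q_i}$ in $G$ is dihedral of order $2q_i^n$.
\end{itemize}

Choose $i$ with $q_i\neq\ell$. By (B), the commutator subgroup of $G$ contains an element of order $q_i^n>7^n$. So $G$ does not lie in a Borel subgroup, whose commutator subgroup has exponent $\ell$. Nor is $G$ a subgroup of $S_4$ or $A_5$. This excludes $A_4$, $S_4$, $A_5$ and the solvable groups among the $\PSL_2(\F_{\ell^s})$ and $\PGL_2(\F_{\ell^s})$, namely those with $\ell^s\leq3$. By Theorem \ref{dic}, it remains to show that $G$ is not dihedral.

For odd $\ell$ this follows from (A), since the subgroups of a dihedral group are cyclic or dihedral.

Let $\ell=2$. Suppose that $G$ has a cyclic subgroup $C$ of index $2$, and let $\epsilon:G_F\to G/C=\{\pm1\}$ be the associated character. At each prime $v\nmid14$ outside $T$, including $\q_1$ and $\q_2$, the image of $I_v$ has odd order. Hence $\epsilon\in X(T)$, and so $\epsilon$ is trivial on $D_{\q_1}$. The image of $W_{\q_1}$ then lies in $C$, contradicting (B).
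\end{proof}

We can now prove the theorem of the introduction, in the following stronger form.

\begin{theo}\label{main}
Let $F$ be any totally real field and $k$ any even weight. There is a sequence $(f_n)_{n\geq1}$ of Hilbert modular newforms over $F$ of weight $k$ and trivial central character, unramified outside a fixed finite set of primes, such that for all $n$:
\begin{enumerate}
\item[(i)] no prime $\Lambda$ of $E_{f_n}$ is exceptional;
\item[(ii)] $\#\,\overline{\rho}^{\proj}_{f_n,\Lambda}(G_F)>7^n$ for every $\Lambda$;
\item[(iii)] $f_n$ has no complex multiplication and is not a base change from a proper subfield of $F$;
\item[(iv)] $f_n$ has no nontrivial inner twists.
\end{enumerate}
\end{theo}
\begin{proof}
By Chebotarev's theorem there is a finite set $T$ of primes not dividing $14$ such that
\begin{equation}\label{det}
\text{every } \epsilon\neq1 \text{ in } X(\emptyset) \text{ satisfies } \epsilon(\Frob_v)=-1 \text{ for some } v\in T.
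\end{equation}
Adding a prime if necessary, we may assume that $\#T+[F:\Q]$ is odd. Let $M$ be the finite extension of $F$ cut out by $X(T)$. Choose distinct rational primes $q_1,q_2>7$ that split completely in $M$ and lie below no prime of $T$. Fix primes $\q_1\mid q_1$, $\q_2\mid q_2$ and $\p\mid2$ of $F$.

Apply Proposition \ref{glob} to $S=T\cup\{\p,\q_1,\q_2\}$. We take the Steinberg representation at each $v\in T$, the representation of Lemma \ref{pol} at $\p$, and the $q_i^n$-dihedral representation of Lemma \ref{dih} at $\q_i$. Let $f_n$ be the resulting newform. Proposition \ref{big} gives (i) and (ii).

(iii) By (i), the representations $\rho_{f_n,\iota}$ are irreducible with non-solvable image. Complex multiplication would make them induced from a character of a subgroup of index $2$, so it does not occur. Now let $F'$ be a proper subfield of $F$. As $q_1$ splits completely in $F$, there is a second prime $\q'$ of $F$ above $\q_1\cap F'$, and a base change from $F'$ has the same component at $\q_1$ and at $\q'$. But $f_n$ is supercuspidal at $\q_1$ and unramified at $\q'$.

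(iv) Let $(\gamma,\epsilon)$ be an inner twist, and fix $\iota:\C\to\overline{\Q}_2$. Put $\rho=\rho_{f_n,\iota}$ and $\rho'=\rho_{f_n,\iota\gamma}$. Comparing traces of Frobenius elements gives $\rho'\cong\rho\otimes\iota\epsilon$. By (a) we have $\det\rho'=\det\rho$, so $\epsilon^2=1$. If $v\in T$, then by (c) every lift of $\Frob_v$ has the same nonzero trace under $\rho$ and $\rho'$. So $\epsilon$ is trivial on all these lifts, and hence on $D_v$. If $v\nmid14$ is outside $T$, then $\rho(I_v)$ and $\rho'(I_v)$ both have odd order, so $\epsilon$ is unramified at $v$. Thus $\epsilon$ lies in $X(\emptyset)$ and is trivial at every $v\in T$. By (\ref{det}), $\epsilon=1$.
\end{proof}

\begin{rema}
For odd $k$, assertions (i)--(iii) hold with the quadratic character $\omega$ of $F(\sqrt{-7})/F$ as central character. Indeed, (\ref{det}) was used only for (iv), so we may take for $T$ any finite set of primes $v\nmid14$ that split in $F(\sqrt{-7})$, with $\#T+[F:\Q]$ odd. Then $\omega$ is trivial at the primes of $T$. It is trivial at $\q_1$ and $\q_2$ because $\omega\in X(T)$, and at $\p$ because $-7$ is a square in $\Q_2$. Proposition \ref{glob} therefore applies to the same local representations, and the proofs of (i)--(iii) are unchanged.
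\end{rema}

\end{document}
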